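\documentclass[11pt,tbtags]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3.1cm,right=3.1cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\def\P{{\mathbb P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bf #1}]}{\end{trivlist}}

\title[A Martingale Approach to Stopping a Bridge of Unknown Length]
{Optimally Stopping a Brownian Bridge of Unknown Length:\\ A Martingale Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Glover's solution to the problem of stopping a Brownian
bridge whose pinning time has a $\Gamma(1/2,\beta)$ or a $\mathrm B(1/2,\beta)$ prior.
Before it pins, the bridge has an explicit density with respect to Brownian motion.
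Dividing a Brownian martingale by this density gives a martingale that dominates the
payoff and touches it along a curve, and optional sampling shows that this curve is
the optimal boundary. Filtering equations, local times and It\^o's formula are not
needed. In the beta case the argument also gives the value function in closed form.
\end{abstract}

\maketitle

\section{Introduction}

When should a Brownian bridge be stopped if its expected value is to be as large as
possible? For a bridge that returns to zero at time $1$, Shepp \cite{S} showed that one
should wait until it reaches a certain multiple of $\sqrt{1-t}$. Other proofs were later
given in \cite{EW} and \cite{ES}, and the method of \cite{EW} has recently been carried
over to Bessel bridges in \cite{HL}.

The problem becomes harder when the end of the bridge is not known. An unknown pinning
level was treated in \cite{EV}. Bridges with a random pinning time $\theta$ were studied
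in \cite{BBE}, and Glover \cite{G} solved the stopping problem for them under two
families of priors. His main results, Theorems 3.3 and 4.5 of \cite{G}, determine the
value function and show that the optimal boundary is the constant $1/(2\sqrt{2\beta})$
when $\theta\sim\Gamma(1/2,\beta)$, and has the form $A\sqrt{1-t}$ when
$\theta\sim\mathrm B(1/2,\beta)$.

The proof in \cite{G}, which is the only one we know of, has several stages. The drift
of the bridge is filtered, and pinning is represented as elastic killing at zero by means
of the compensator theorem of \cite{BBE2}. A free-boundary problem then supplies a
candidate value function with a kink at zero. The candidate is verified with the local
time-space formula of \cite{P} and, in the beta case, an extension of the compensator
theorem.

In this paper we prove both theorems, for every $\beta>0$ and every starting point,
without passing through these stages. A single function $h$, the density of the unpinned
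bridge with respect to a Brownian motion $W$, accounts for both the learning and the
random horizon. If $H(s,W_s)$ is a positive martingale, then $H/h$ evaluated along the
bridge, and set to zero after pinning, is also a martingale. We choose $H$ so that $H/h$
lies above the payoff and touches it along a curve. The exponential martingale does this
for the gamma prior, and the conditional expectation of $(W_1^+)^{2\beta}$ does it for
the beta prior. The functions that were computed numerically in \cite{G} come out
explicitly.

The tools are not new. Comparing a payoff with a positive martingale and maximising the
ratio pointwise is the method of Beibel and Lerche \cite{BL}. The change of measure is an
$h$-transform in the sense of Doob \cite{D}, and changes of measure have often been used
in stopping problems with incomplete information (see \cite{EWa,G2}). Integrals such as
\eqref{eqn:F} below are familiar from the case of a known pinning time \cite{S,EW}. Our
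contribution is to combine these tools for a random pinning time and to identify the two
martingales. No result of \cite{G}, \cite{BBE} or \cite{BBE2} is used.

Section \ref{sec:gen} sets up the problem and proves a verification lemma. Sections
\ref{sec:gamma} and \ref{sec:beta} apply it to the gamma and beta priors.

\section{Problem formulation and change of measure}\label{sec:gen}

1. Let $\theta$ have density $\mu$ on $(0,T)$, where $T\leq\infty$, and let $B$ be an
independent standard Brownian motion. As in Sections 3 and 4 of \cite{G}, the bridge
starts from $X_0=0$. It solves
\begin{equation}\label{eqn:sde}
  dX_s=-\frac{X_s}{\theta-s}\,ds+dB_s \quad\text{for } s<\theta,
\end{equation}
and $X_s=0$ for $s\geq\theta$ (including $s=T$). Write
$p(s,x)=(2\pi s)^{-1/2}e^{-x^2/(2s)}$, choose $m(r)$ proportional to $\sqrt r\,\mu(r)$,
and put
\begin{equation}\label{eqn:h}
  h(t,x):=\int_t^T p(r-t,x)\,m(r)\,dr, \qquad 0\leq t<T,\ x\in\R.
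\end{equation}
We assume that $0<h<\infty$, as will be evident for both priors.

\vspace{4pt}

2. Let $W$ denote a Brownian motion with $W_t=x$. We recall the basic property of bridges
(see \cite{FPY}): for $t\leq s<r$, the law on $[t,s]$ of the bridge from $(t,x)$ to
$(r,0)$ has density
\begin{equation}\label{eqn:bridge}
  p(r-s,W_s)\big/p(r-t,x)
\end{equation}
with respect to the law of $W$.

Since $\mu(r)$ is proportional to $p(r,0)m(r)$, Bayes' rule and \eqref{eqn:bridge} show
that, given $\theta>t$ and an observed path on $[0,t]$ ending at $x$, the pinning time has
density
\begin{equation}\label{eqn:post}
  p(r-t,x)\,m(r)\big/h(t,x), \qquad t<r<T.
\end{equation}
Given $\theta$ as well, $X$ continues as a bridge. The problem started at
$(t,x)\in[0,T)\times\R$ is therefore governed by the measure $\P_{t,x}$ under which
$\theta$ has density \eqref{eqn:post}, $B$ is independent of $\theta$, and $X$ solves
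\eqref{eqn:sde} from $X_t=x$. Its value is
\begin{equation}\label{eqn:V}
  V(t,x):=\sup_{t\leq\tau\leq T}\E_{t,x}\big[X_\tau\mathbf 1_{\{\tau<\theta\}}\big]
  =\sup_{t\leq\tau\leq T}\E_{t,x}[X_\tau].
\end{equation}
Here $\tau$ runs over the stopping times of $(\F_s)$, the usual augmentation of the
natural filtration of $X$. Note that $\theta$ is one of them, because
$\{\theta\leq s\}=\{X_s=0\}$ almost surely for each $s>t$.

\begin{remark}
This is the embedded problem of \cite{G}, with $\tau$ measured in calendar time. There
$\P_{t,x}$ is described by a drift and a rate of killing at zero, which in our notation
are $h_x/h$ and $m(t)/h(t,0)$. We use the following description instead.
\end{remark}

\begin{proposition}\label{prop:change}
For $t\leq s<T$ and any measurable functional $\Psi\geq0$ of the path on $[t,s]$,
\begin{equation}\label{eqn:change}
  \E_{t,x}\big[\Psi(X)\mathbf 1_{\{s<\theta\}}\big]
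  =\E\big[\Psi(W)\,h(s,W_s)\big]\big/h(t,x).
\end{equation}
\end{proposition}

\begin{proof}
Multiply \eqref{eqn:bridge} by \eqref{eqn:post}, so that $p(r-t,x)$ cancels, and
integrate over $r\in(s,T)$.
\end{proof}

3. Call a function $H:[0,T)\times\R\to(0,\infty)$ \emph{harmonic} if
$(H(s,W_s))_{t\leq s<T}$ is a martingale for every starting point $(t,x)$ of $W$. The next
lemma contains the whole optimality argument.

\begin{lemma}\label{lem:verif}
Let $H$ be harmonic, and suppose that $v:=H/h$ is continuous and non-decreasing in $x$.
Suppose also that, for some bounded continuous function $b$ on $[0,T)$,
\begin{equation}\label{eqn:touch}
  v(t,x)\geq x \quad\text{and}\quad v(t,b(t))=b(t) \qquad\text{for all } t<T,\ x\in\R.
\end{equation}
Then $V(t,x)=v(t,x)$ for $x\leq b(t)$, and $V(t,x)=x$ for $x\geq b(t)$. The stopping time
$\tau^*:=\inf\{s\geq t\,|\,X_s\geq b(s)\}$, with $\inf\emptyset=T$, is optimal.
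\end{lemma}

\begin{proof}
Put $M_s:=v(s,X_s)$ for $s<\theta$ and $M_s:=0$ for $s\geq\theta$. If $t\leq s\leq s'<T$
and $\Gamma$ is a measurable set of paths on $[t,s]$, then \eqref{eqn:change} gives
\[
  \E_{t,x}\big[M_{s'}\mathbf 1_\Gamma(X)\big]
  =\E\big[H(s',W_{s'})\mathbf 1_\Gamma(W)\big]\big/h(t,x),
\]
and the right-hand side does not depend on $s'$. Thus $M$ is a non-negative
right-continuous martingale on $[t,T)$. It vanishes from time $\theta<T$ onwards, and
$X\leq M$ by \eqref{eqn:touch}. Optional sampling for non-negative supermartingales
\cite[Ch.~II, \S3]{RY} therefore yields
\begin{equation}\label{eqn:os}
  \E_{t,x}[X_\tau\,|\,\F_\sigma]\leq\E_{t,x}[M_\tau\,|\,\F_\sigma]\leq M_\sigma
  \qquad\text{for stopping times } \sigma\leq\tau.
\end{equation}

Suppose first that $x\leq b(t)$. Taking $\sigma=t$ shows that $V(t,x)\leq v(t,x)$. Up to
time $\tau^*$ we have $X\leq b$, and hence $0\leq M\leq\sup b$ by the monotonicity of $v$.
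Consequently $\E_{t,x}[M_{\tau^*}]=v(t,x)$. But $M_{\tau^*}=X_{\tau^*}$, since both equal
$b(\tau^*)$ if $\tau^*<\theta$ and both vanish otherwise. So $\tau^*$ attains the bound.

Suppose next that $x>b(t)$, and let $\sigma:=\inf\{s\geq t\,|\,X_s\leq b(s)\}$. The
boundary is positive by \eqref{eqn:touch} and $X_\theta=0$, so $\sigma<\theta$ and
$M_\sigma=b(\sigma)=X_\sigma$. For any $\tau$, applying \eqref{eqn:os} to
$\sigma\leq\tau\vee\sigma$ on the event $\{\tau>\sigma\}$ gives
$\E_{t,x}[X_\tau]\leq\E_{t,x}[X_{\tau\wedge\sigma}]$. Until time $\sigma$ the bridge is
positive and the drift in \eqref{eqn:sde} is negative, so that
\[
  0<X_{s\wedge\sigma}\leq x+B_{s\wedge\sigma}-B_t .
\]
The right-hand side is a positive martingale in the augmented filtration generated by
$\theta$ and $B$, which contains $(\F_s)$. Hence $\E_{t,x}[X_{\tau\wedge\sigma}]\leq x$,
and this bound is attained by $\tau^*=t$.
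\end{proof}

\section{The gamma prior}\label{sec:gamma}

1. Let $\theta\sim\Gamma(1/2,\beta)$ with $\beta>0$, so that $T=\infty$ and we may take
$m(r)=e^{-\beta r}$. Put $\lambda=\sqrt{2\beta}$. The formula for the Brownian resolvent
gives
\[
  h(t,x)=e^{-\beta t}\int_0^\infty e^{-\beta s}p(s,x)\,ds
  =\lambda^{-1}e^{-\beta t-\lambda|x|}.
\]

\vspace{4pt}

2. Theorem 3.3 of \cite{G} now follows at once.

\begin{theorem}\label{thm:gamma} \emph{(Verification).}
Let $\theta\sim\Gamma(1/2,\beta)$ and $b=1/(2\sqrt{2\beta})$. Then
\[
  V(t,x)=\begin{cases} be^{-1}, & x\leq0,\\ be^{x/b-1}, & 0<x<b,\\ x, & x\geq b,
  \end{cases}
\]
and $\tau^*=\inf\{s\geq t\,|\,X_s\geq b\}$ is optimal.
\end{theorem}

\begin{proof}
The function $H(t,x)=(b/\lambda)e^{\lambda x-\beta t-1}$ is harmonic, and
$v=H/h=be^{x^+/b-1}$ is continuous and non-decreasing. Condition \eqref{eqn:touch} holds
because $e^{y-1}\geq y$, with equality at $y=1$. Apply Lemma \ref{lem:verif}.
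\end{proof}

\section{The beta prior}\label{sec:beta}

1. Let $\theta\sim\mathrm B(1/2,\beta)$ with $\beta>0$, so that $T=1$ and we may take
$m(r)=(1-r)^{\beta-1}$. Write $z=x/\sqrt{1-t}$ and define
\begin{equation}\label{eqn:F}
  F(z):=\int_0^\infty y^{2\beta-1}e^{zy-y^2/2}\,dy,
  \qquad n(z):=\frac{F'(z)}{F(-|z|)}.
\end{equation}

\begin{proposition}\label{prop:ratio}
There is a harmonic function $H$ such that $H(t,x)/h(t,x)=\sqrt{1-t}\,n(z)$.
\end{proposition}

\begin{proof}
For $y>0$, a Brownian motion started at $|x|+y$ first reaches $|x|$ at a time with density
$(y/s)p(s,y)$. By the strong Markov property,
\[
  p(1-t,|x|+y)=\int_0^{1-t}\frac ys\,p(s,y)\,p(1-t-s,x)\,ds.
\]
Multiply by $y^{2\beta-1}$ and integrate over $y>0$. By scaling,
$\int_0^\infty y^{2\beta}p(s,y)\,dy=Cs^\beta$ for a constant $C>0$, so the right-hand side
becomes $Ch(t,x)$ on putting $r=1-s$. Thus
\begin{equation}\label{eqn:hbeta}
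  Ch(t,x)=\int_0^\infty y^{2\beta-1}p(1-t,|x|+y)\,dy=(1-t)^{\beta-1/2}p(1,z)F(-|z|).
\end{equation}
Now define $H$ by
\[
  CH(t,x):=\E\big[(W_1^+)^{2\beta}\,|\,W_t=x\big]
  =\int_0^\infty y^{2\beta}p(1-t,y-x)\,dy=(1-t)^\beta p(1,z)F'(z).
\]
It is harmonic by the Markov property, and dividing by \eqref{eqn:hbeta} proves the claim.
\end{proof}

2. We next find where a multiple of $n$ touches the diagonal. All derivatives of $F$ are
positive. By the Cauchy--Schwarz inequality $F'/F$ and $F''/F'$ are increasing, and hence
so is their product $F''/F$. Integrating the $y$-derivative of $y^{2\beta}e^{zy-y^2/2}$
over $(0,\infty)$ gives
\begin{equation}\label{eqn:ode}
  F''(z)=zF'(z)+2\beta F(z).
\end{equation}

\begin{proposition}\label{prop:A}
The function $n$ is increasing. The equation $An'(A)=n(A)$, that is,
\begin{equation}\label{eqn:A}
  \frac{F''(A)}{F'(A)}+\frac{F'(-A)}{F(-A)}=\frac1A,
\end{equation}
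has exactly one root $A>0$, and this root maximises $z/n(z)$ over $\R$.
\end{proposition}

\begin{proof}
For $z\leq0$ we have $n=F'/F$, which is increasing. For $z\geq0$ the numerator of $n$
increases and the denominator decreases. For $z>0$, equation \eqref{eqn:ode} at $-z$ gives
\[
  \frac{zn'(z)}{n(z)}=z\,\frac{F''(z)}{F'(z)}+z\,\frac{F'(-z)}{F(-z)}
  =z\,\frac{F''(z)}{F'(z)}+2\beta-\frac{F''(-z)}{F(-z)}.
\]
The middle expression tends to $0$ as $z\downarrow0$ and to $\infty$ as $z\to\infty$, and
the last is strictly increasing. So $zn'/n$ crosses $1$ at exactly one point $A$. It
follows that $z/n(z)$ increases on $(0,A)$ and decreases on $(A,\infty)$, while
$z/n(z)\leq0$ for $z\leq0$.
\end{proof}

With this value of $A$, put
\begin{equation}\label{eqn:u}
  u(z):=\begin{cases} A\,n(z)/n(A), & z<A,\\ z, & z\geq A.\end{cases}
\end{equation}

\vspace{4pt}

3. The optimality proof needs nothing further. However, \cite{G} specifies $u$ and $A$
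only implicitly, so we check that ours are the same. They are defined there by the
following problem for a constant $A\geq0$ and a continuous function $u$:
\begin{equation}\label{eqn:fbp}
  \left\{\begin{array}{l}
  u''+z\big(1-2g(z)\big)u'-u=0 \quad\text{on } (-\infty,0)\cup(0,A),\\[3pt]
  u'(0+)-u'(0-)=\dfrac{2\sqrt{2\pi}}{\mathrm B(1/2,\beta)}\,u(0),\\[9pt]
  u(-\infty)=0,\qquad u'(A)=1,\qquad u(z)=z \ \text{ for } z\geq A.
  \end{array}\right.
\end{equation}
Here $g(z):=\E_{0,z}[1/\theta]$ for $z\neq0$; the substitution $r=1/(1+y)$ turns this into
the ratio of Tricomi functions $U(\beta,\frac32,\frac12z^2)/U(\beta,\frac12,\frac12z^2)$
displayed in \cite{G}. The equation for $A$ in \cite{G} is the second line of
\eqref{eqn:fbp}, imposed on the function that satisfies the other conditions.

\begin{proposition}\label{prop:fbp}
The pair $(u,A)$ given by \eqref{eqn:A} and \eqref{eqn:u} is the unique solution of
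\eqref{eqn:fbp}.
\end{proposition}

\begin{proof}
Let $G(z):=F(-|z|)$, which also solves \eqref{eqn:ode} away from zero. Differentiating
\eqref{eqn:h} gives $h_x(0,z)=-zg(z)h(0,z)$, so $G'/G=z(1-g)$ by \eqref{eqn:hbeta}. For
$w:=uG$ it follows that
\begin{align*}
  w''-zw'-(2\beta+1)w&=G\,\big(u''+z(1-2g)u'-u\big) \qquad (z\neq0),\\
  w'(0+)-w'(0-)&=F(0)\big(u'(0+)-u'(0-)\big)-2F'(0)u(0).
\end{align*}
Moreover $F'(0)/F(0)=\sqrt2\,\Gamma(\beta+\frac12)/\Gamma(\beta)
=\sqrt{2\pi}/\mathrm B(1/2,\beta)$. The first two lines of \eqref{eqn:fbp} therefore say
that $w''=zw'+(2\beta+1)w$ on the whole of $(-\infty,A)$. By differentiating
\eqref{eqn:ode} we see that the general solution is $w(z)=cF'(z)+\tilde cF'(-z)$.

For $z<0$, equation \eqref{eqn:ode} and $F''>0$ give $0<F'(z)/G(z)<2\beta/|z|$, whereas
$F'(-z)/G(z)\geq F'(0)/F(0)$. Hence $u(-\infty)=0$ if and only if $\tilde c=0$, that is,
$u=cn$ on $(-\infty,A)$. If $A=0$, continuity forces $c=0$, and the second line of
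\eqref{eqn:fbp} reads $1=0$. If $A>0$, the remaining conditions are $cn(A)=A$ and
$cn'(A)=1$, which are equivalent to \eqref{eqn:A} together with $c=A/n(A)$.
\end{proof}

4. We can now prove Theorem 4.5 of \cite{G}, with $u$ and $A$ made explicit.

\begin{theorem}\label{thm:beta} \emph{(Verification).}
Let $\theta\sim\mathrm B(1/2,\beta)$, and let $(u,A)$ be the unique solution of
\eqref{eqn:fbp}, given by \eqref{eqn:A} and \eqref{eqn:u}. Then
\[
  V(t,x)=\sqrt{1-t}\;u\big(x/\sqrt{1-t}\big), \qquad 0\leq t<1,\ x\in\R,
\]
and $\tau^*=\inf\{s\geq t\,|\,X_s\geq A\sqrt{1-s}\}$ is optimal.
\end{theorem}

\begin{proof}
Multiply the harmonic function of Proposition \ref{prop:ratio} by $A/n(A)$, so that
$v(t,x)=\sqrt{1-t}\,A\,n(z)/n(A)$. By Proposition \ref{prop:A}, this continuous function
is increasing in $x$ and satisfies \eqref{eqn:touch} with $b(t)=A\sqrt{1-t}$. Apply Lemma
\ref{lem:verif}.
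\end{proof}

\begin{remark}
For the arcsine prior, $\beta=1/2$, we have $F=\Phi/\phi$, where $\Phi$ and $\phi$ are the
standard normal distribution function and density. Then
$n(z)=(\phi(z)+z\Phi(z))/\Phi(-|z|)$ and $A\approx0.47$. As $\beta\downarrow0$, equation
\eqref{eqn:A} tends to $(1-A^2)\Phi(A)=A\phi(A)$, which is Shepp's equation for a known
pinning time.
\end{remark}

\end{document}
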